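\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\ph}{\varphi}

\begin{document}
\title{Rational H-spaces, $\pi$-finite spaces and computability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
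  Manin proved that the extension problem is decidable for maps into a simply
  connected rational H-space, and that the homotopy classes of extensions can be
  computed.  We give a short proof.  Each Postnikov stage of such a space is the
  homotopy fiber of a map from a space with finite homotopy groups to a product
  of Eilenberg--MacLane spaces.  Extending a map therefore comes down to making
  one of finitely many choices and then solving linear equations.
\end{abstract}
\maketitle

\section{Introduction}

For which spaces $Y$ can an algorithm tell whether a map $f:A \to Y$ extends over
a finite complex $X \supseteq A$, and classify the extensions?  To keep the word
problem for groups out of the way, one assumes that $Y$ is simply connected.
Brown \cite{Brown} treated targets with finite homotopy groups.  \v Cadek et
al.\ treated the stable range \cite{CKMSVW,CKMVW2} and showed that the problem is
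undecidable for even-dimensional spheres \cite{CKMVW}, while Vok\v r\'inek
\cite{Vok} showed that it is decidable for odd-dimensional ones.  Manin
\cite{Manin} then found a rational condition which accounts for all of the
positive results.  Our purpose is to give a simpler proof of his theorem.

Write $[X,Y]^f$ for the set of continuous extensions of $f$ up to homotopy rel
$A$.  We write $\cd(X,A) \leq d$ if $H^n(X,A;\pi)$ vanishes for all $n>d$ and all
abelian groups $\pi$.  For $d \geq 2$, Manin's condition is:
\begin{equation}
  \text{\parbox{.85\textwidth}{Some map from $Y$ to a product of
  Eilenberg--MacLane spaces (equivalently, to an H-space) is an isomorphism on
  $\pi_n \otimes \QQ$ for every $n \leq d$.}} \tag{$*$} \label{isH}
\end{equation}

\begin{thmA}[Manin {\cite[Theorem A]{Manin}}] \label{main}
  Let $d \geq 2$, and let $Y$ be a simply connected simplicial complex of finite
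  type satisfying \eqref{isH}.  Then one can decide, given a finite simplicial
  pair $(X,A)$ with $\cd(X,A) \leq d+1$ and a simplicial map $f:A \to Y$, whether
  $f$ extends continuously to $X$.

  Furthermore, a single algorithm takes as input $d$, a simply connected
  simplicial complex $Y$, a finite simplicial pair with $\cd(X,A) \leq d$ and a
  simplicial map $f:A \to Y$, and does the following.
  \begin{enumerate}
  \item It decides whether $Y$ satisfies \eqref{isH}.
  \item If so, it computes the possibly empty set $[X,Y]^f$ together with an
    action of a finitely generated abelian group which has finitely many orbits
    and finite stabilizers.
  \end{enumerate}
\end{thmA}

As in \cite{Manin}, simple connectivity is a promise which the algorithm does not
check.  Complexes given as input are finite.  The fixed complex $Y$ of the first
assertion may be infinite, in which case it is understood that its simplices can
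be listed by an algorithm.

We deduce Theorem \ref{main} from a description of the $d$th Postnikov stage
$Y_d$.  A connected space is \emph{$\pi$-finite} if its homotopy groups are
finite and all but finitely many of them vanish.

\begin{thmA} \label{structure}
  Let $Y$ be a simply connected space of finite type satisfying \eqref{isH}.
  Then $Y_d$ is the homotopy fiber of a map
  \[\kappa:P \to \prod_{n=2}^d K(\pi_n(Y),n+1),\]
  where $P$ is simply connected and $\pi$-finite.
\end{thmA}

\subsection{An example}
Let $Y=S^3$ and $d=4$.  Then $Y_4$ is the fiber of the map
$K(\ZZ,3) \to K(\ZZ/2,5)$ given by $\Sq^2$.  This $k$-invariant sees the
fundamental class only mod 2, so $Y_4$ is also the fiber of
\[(\beta,\Sq^2):K(\ZZ/2,3) \to K(\ZZ,4) \times K(\ZZ/2,5),\]
where $\beta$ is the Bockstein.  To map a finite complex to $Y_4$, we choose one
of its finitely many mod 2 cocycles of degree 3, and what remains is linear.

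\subsection{Proof ideas}
The general case looks just like the example.  In the standard simplicial models,
a map from $X$ to the fiber of $\kappa$ is a pair $(g,c)$, where $g:X \to P$ is
simplicial and $c$ is a list of cochains on $X$ with
\[\delta c=g^*\kappa.\]
The group in Theorem \ref{main} acts by adding cocycles to $c$.  There are
finitely many orbits because there are finitely many simplicial maps $X \to P$,
and the stabilizers are finite because there are finitely many simplicial
homotopies $X \times I \to P$.  We prove Theorem \ref{structure} by climbing the
Postnikov tower.  At each step we pull back $P$ along multiplication by some $N$
on the base, so that the next $k$-invariant extends from the fiber to the total
space.

Manin's proof, which builds on Vok\v r\'inek's, uses obstruction theory to
construct an H-space action on each Postnikov stage, along with maps and
homotopies expressing its associativity and compatibility properties.  It then
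calls on Sullivan's finiteness theorem and on the algorithms of \cite{CKV,FiVo}
for Moore--Postnikov towers and homotopy testing.  We construct instead the space
$P$, which plays the role of the quotient by such an action, and need none of
these ingredients.  Besides linear algebra, the only algorithm we quote computes
homology groups (Theorem \ref{homology}).

Several ideas are borrowed.  Killing finite obstructions by passing to multiples
is central to both \cite{Vok} and \cite{Manin}.  In particular, Lemma
\ref{lem:kill} is a form of \cite[Lemma 3.3]{Manin}, and our proof of it is a
homological version of the telescope argument credited there to Weinberger.
Lemma \ref{lem:extend} is related to the classical fact that the cohomology of
$K(\ZZ,n)$ with finite coefficients comes from the spaces $K(\ZZ/N,n)$; compare
\cite{AM}.  Listing the maps into a $\pi$-finite space is Brown's method
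\cite{Brown}.  Section \ref{S:action} is the usual exact sequence of a principal
fibration written in cochains, as used for single Postnikov steps in
\cite{CKV,FiVo}.  I am not aware of an earlier statement of Theorem
\ref{structure}.

\subsection{Computational complexity}
We find $P$ and $\kappa$ by a search whose length we do not bound.  The search
involves only $Y$ and $d$, however.  As a result, for a fixed finite $Y$ and fixed
$d$, the decision problem in Theorem \ref{main} lies in NP (Remark \ref{NP}).

\subsection{Structure of the paper}
Two standard consequences of rational homotopy theory are proved in
\S\ref{S:RHT}.  The main lemma is in \S\ref{S:mult}, and Theorem \ref{structure}
follows in \S\ref{S:structure}.  Algorithms come afterwards: in \S\ref{S:blocks}
we find a simplicial model for $Y_d$, and in \S\ref{S:compute} we use it to prove
Theorem \ref{main}.

Throughout, we work with simplicial sets, Kan fibrations and normalized cochains,
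and $I=\Delta^1$.  Finite type means that each homology group is finitely
generated.  A map is \emph{$(d+1)$-connected} if it is bijective on $\pi_n$ for
$n \leq d$ and surjective on $\pi_{d+1}$.

\section{Rational homotopy theory} \label{S:RHT}

Let $Y$ be simply connected and of finite type.  By rationalizing the target in
\eqref{isH} and discarding factors, we see that \eqref{isH} is equivalent to the
existence of a map $w:Y \to K$ which is an isomorphism on $\pi_n \otimes \QQ$ for
$n \leq d$, where $K$ is a finite product of spaces $K(\QQ,n)$ with
$2 \leq n \leq d$.  We recall two facts due to Serre \cite{Serre}.  The algebra
$H^*(K;\QQ)$ is free graded commutative on the fundamental classes.  A map
$Y \to K$ is an isomorphism on $\pi_n \otimes \QQ$ for $n \leq d$ if and only if
on rational cohomology it is bijective through degree $d$ and injective in degree
$d+1$.  (This is the rational Whitehead theorem, since $\pi_{d+1}(K)=0$.)

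\begin{lem} \label{lem:k}
  If $Y$ satisfies \eqref{isH}, then for $2 \leq n \leq d$ the $k$-invariant
  $k_n \in H^{n+1}(Y_{n-1};\pi_n(Y))$ has finite order.
\end{lem}
\begin{proof}
  The Hurewicz map of $K$ is injective, so by naturality under $w$ the Hurewicz
  map $\pi_n(Y) \to H_n(Y)$ has finite kernel.  It appears as the last arrow in
  the exact sequence
  \[H_{n+1}(Y_{n-1}) \to H_{n+1}(Y_{n-1},Y) \cong \pi_n(Y) \to H_n(Y),\]
  whose first arrow is evaluation of $k_n$.  Hence a nonzero multiple of $k_n$
  evaluates to zero on homology, and so lies in the finite group
  $\Ext(H_n(Y_{n-1}),\pi_n(Y))$.
\end{proof}

\begin{lem} \label{lem:test}
  Let $x_1,\ldots,x_r \in H^*(Y;\QQ)$ be homogeneous classes which form a basis
  of the indecomposables in degrees $\leq d$, and let $\Lambda$ be the free
  graded commutative algebra on them.  Then \eqref{isH} holds if and only if
  $\Lambda \to H^*(Y;\QQ)$ is injective through degree $d+1$.
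\end{lem}
\begin{proof}
  This homomorphism is induced by
  $(x_1,\ldots,x_r):Y \to \prod_i K(\QQ,\deg x_i)$ and is surjective through
  degree $d$.  If it is injective through degree $d+1$, then this map witnesses
  \eqref{isH}.  Conversely, suppose $w:Y \to K$ is as above.  The preimages of
  the $x_i$ under $w^*$ form a basis of the indecomposables of the free algebra
  $H^*(K;\QQ)$, so they generate it freely.  This identifies our homomorphism
  with $w^*$, which is injective through degree $d+1$.
\end{proof}

For finite $Y$, the criterion is linear algebra with cup products.  This proves
part (1) of Theorem \ref{main}.

\section{Multiplication maps} \label{S:mult}

Let $B$ be a finite product of spaces $K(\pi,n)$ with $\pi$ finitely generated
and $n \geq 2$.  We regard $B$ as a simplicial abelian group and write
$\chi_N:B \to B$ for multiplication by $N$.  It induces multiplication by $N$ on
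homotopy groups.

\begin{lem} \label{lem:kill}
  Let $C$ be a finite abelian group with $mC=0$, where $m \geq 1$.  Then
  $\chi_m^*$ is nilpotent on $H^s(B;C)$ for each $s>0$.
\end{lem}
\begin{proof}
  Let $T$ be the mapping telescope of
  $B \xrightarrow{\chi_m} B \xrightarrow{\chi_m} \cdots$.  It is simply connected
  and its homotopy groups are $\ZZ[1/m]$-modules, so its reduced homology groups
  are $\ZZ[1/m]$-modules too \cite[Theorem 2.1]{Sul}.  Thus $H_s(T;C^\vee)=0$,
  where $C^\vee=\Hom(C,\QQ/\ZZ)$.  This group is the direct limit of the finite
  group $H_s(B;C^\vee)$ under $(\chi_m)_*$, which must therefore be nilpotent.
  Finally, $H^s(B;C)$ is naturally the dual of $H_s(B;C^\vee)$.
\end{proof}

Given a fibration $P \to B$, write $P_N \to B$ for its pullback along $\chi_N$.
All of these fibrations have the same fiber $F$ over $0$.

\begin{lem} \label{lem:extend}
  Suppose $F$ is simply connected and of finite type, and $\pi$ is a finitely
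  generated abelian group.  Then every class $k \in H^j(F;\pi)$ of finite order
  is the restriction of a class on $P_N$ for some $N \geq 1$.
\end{lem}
\begin{proof}
  First consider a finite coefficient group $C$ with $mC=0$.  The maps
  $\cdots \to P_{m^2} \to P_m \to P$ cover $\chi_m$ and are the identity on $F$.
  Since direct limits are exact, the direct limit of the Serre spectral sequences
  of these fibrations is a first quadrant spectral sequence
  \[E_2^{s,t}=\varinjlim_{\chi_m^*} H^s(B;H^t(F;C)) \Longrightarrow
  \varinjlim_i H^{s+t}(P_{m^i};C).\]
  The group $H^t(F;C)$ is finite and killed by $m$, so by Lemma \ref{lem:kill}
  only the column $E_2^{0,*}=H^*(F;C)$ is nonzero.  Hence each class in
  $H^*(F;C)$ extends to $P_{m^i}$ for all large $i$.

  Now write $\pi=\ZZ^r \oplus C$ with $C$ finite, and accordingly $k=(k',k'')$.
  Choose $m \geq 1$ which kills both $k$ and $C$.  Then $k'$ is the Bockstein
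  $\beta u$ of some $u \in H^{j-1}(F;(\ZZ/m)^r)$.  For large $i$, both $u$ and
  $k''$ extend to classes $\tilde u$ and $\tilde k''$ on $P_{m^i}$, and
  $(\beta\tilde u,\tilde k'')$ extends $k$.
\end{proof}

\section{The structure of $Y_d$} \label{S:structure}

\begin{proof}[Proof of Theorem \ref{structure}]
  Put $B_n=\prod_{j=2}^n K(\pi_j(Y),j+1)$.  We show by induction on $n \leq d$
  that $Y_n$ is the homotopy fiber of a map from a simply connected $\pi$-finite
  space to $B_n$.  For $n=1$, all three spaces are points.

  Suppose $P \to B_{n-1}$ is such a map for $Y_{n-1}$, and make it a fibration.
  By Lemmas \ref{lem:k} and \ref{lem:extend}, the $k$-invariant $k_n$ extends
  from the fiber to a class $\tilde k \in H^{n+1}(P_N;\pi_n(Y))$ for some $N$.
  Together with the projection $P_N \to B_{n-1}$, this class defines a map
  \[P_N \to B_{n-1} \times K(\pi_n(Y),n+1)=B_n.\]
  Its homotopy fiber can be computed one factor at a time.  The fiber over
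  $B_{n-1}$ is $Y_{n-1}$, and there $\tilde k$ restricts to $k_n$, whose homotopy
  fiber is $Y_n$.

  It remains to check that $P_N$ is simply connected and $\pi$-finite.  The map
  $P_N \to P$ has the same homotopy fiber as $\chi_N:B_{n-1} \to B_{n-1}$.  This
  fiber is simply connected and $\pi$-finite, because $B_{n-1}$ is 2-connected
  and multiplication by $N$ has finite kernel and cokernel on each of its
  finitely many nonzero homotopy groups.  Since $P$ has both properties, so does
  $P_N$.
\end{proof}

\section{Building blocks for the algorithm} \label{S:blocks}

We use the standard simplicial models of Eilenberg--MacLane spaces
\cite[\S\S23--25]{May}.  A cocycle $\kappa \in Z^{n+1}(S;\pi)$ on a simplicial
set $S$ is the same as a simplicial map $S \to K(\pi,n+1)$.  Its homotopy fiber
is modeled by the pullback $S[\kappa] \to S$ of the standard path fibration,
which is characterized by a bijection, natural in the simplicial set $U$,
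\begin{equation} \label{maps}
  \{\text{simplicial maps } U \to S[\kappa]\} \cong
  \{(g,c) \mid g:U \to S,\ c \in C^n(U;\pi),\ \delta c=g^*\kappa\}.
\end{equation}
Taking $U=\Delta^q$ describes the simplices of $S[\kappa]$.

A \emph{tower} is a simplicial set obtained from a point by finitely many steps
$S \mapsto S[\kappa]$, each with $n \geq 2$ and $\pi$ finitely generated.  Towers
are simply connected Kan complexes.  We call a tower \emph{$\pi$-finite} if all
the groups used are finite.  In that case it has finitely many simplices in each
dimension, we can list them, and a cochain on it is a finite table.  Every simply
connected $\pi$-finite space is weakly equivalent to a $\pi$-finite tower, namely
its Postnikov tower.

Here is the one result we need from computational homotopy theory.

\begin{thm}[{\cite[\S3]{CKMVW2}}] \label{homology}
  Given a tower $E$ (with algorithms evaluating its defining cocycles), a finite
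  simplicial set $Y$ and a simplicial map $\ph:Y \to E$, one can compute any
  homology group of the mapping cone of $\ph$.
\end{thm}
In the language of \cite{CKMVW2}, which follows Rubio and Sergeraert \cite{RS},
this holds because effective homology passes from $S$ to $S[\kappa]$ and is
preserved by algebraic mapping cones.  No rational hypothesis is involved.

It is convenient to handle several degrees at once.  Given finitely generated
abelian groups $L_2,\ldots,L_d$, put
\[\bC^i(U,V)=\bigoplus_{n=2}^d C^{n+i}(U,V;L_n),\]
and write $\bZ^i$ and $\bH^i$ for the cocycles and cohomology of this complex.
For $\kappa \in \bZ^1(S)$, define $S[\kappa]$ by performing one step for each
component of $\kappa$.  This is the homotopy fiber of
$\kappa:S \to \prod_n K(L_n,n+1)$, and \eqref{maps} holds with $c \in \bC^0(U)$.

\begin{defn}
  A \emph{$d$-model} for $Y$ consists of a $\pi$-finite tower $P$, groups
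  $L_2,\ldots,L_d$ as above, a cocycle $\kappa \in \bZ^1(P)$, and a
  $(d+1)$-connected simplicial map $\ph:Y \to E=P[\kappa]$.
\end{defn}

\begin{prop} \label{prop:model}
  Given a finite simply connected simplicial set $Y$ satisfying \eqref{isH}, we
  can compute a $d$-model for $Y$.
\end{prop}
\begin{proof}
  A $d$-model exists.  Indeed, in Theorem \ref{structure} we may take $P$ to be a
  $\pi$-finite tower and $\kappa$ to be a cocycle.  Then $P[\kappa]$ is a Kan
  complex weakly equivalent to $Y_d$, so the $(d+1)$-connected map $Y \to Y_d$ is
  represented by a simplicial map $\ph$.

  Each candidate $(P,(L_n),\kappa,\ph)$ is a finite collection of tables, so we
  can enumerate the candidates.  By the relative Hurewicz theorem, $\ph$ is
  $(d+1)$-connected if and only if the reduced homology of its mapping cone
  vanishes through degree $d+1$.  We test this with Theorem \ref{homology} and
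  stop at the first candidate which passes.
\end{proof}

\section{Computing $[X,Y]^f$} \label{S:compute}

We now finish the proof of Theorem \ref{main}.  Until \S\ref{S:infinite}, $Y$ is
finite and satisfies \eqref{isH}.  All computations with cochains and cohomology
of finite complexes are done by Smith normal form.

\subsection{Setup}
Order the vertices of $Y$, and then those of $X$ so that $f$ is weakly
increasing.  This makes $f$ a map of finite simplicial sets.  Compute a $d$-model
$\ph:Y \to E=P[\kappa]$.  Ordinary obstruction theory allows us to replace $Y$ by
$E$:

\begin{lem} \label{lem:replace}
  For any $(d+1)$-connected map $\ph:Y \to E$ of simply connected spaces, the map
  $[X,Y]^f \to [X,E]^{\ph f}$ is surjective if $\cd(X,A) \leq d+1$ and bijective
  if $\cd(X,A) \leq d$.
\end{lem}
\begin{proof}
  The homotopy fiber $F$ of $\ph$ is $d$-connected, so the obstructions to
  lifting a map $X \to E$ rel $A$ lie in the groups $H^{n+1}(X,A;\pi_n(F))$ with
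  $n \geq d+1$.  This gives surjectivity.  For injectivity, apply the same
  argument to the pair $(X \times I,W)$, where
  $W=(X \times \partial I) \cup (A \times I)$.  Its cohomology is that of $(X,A)$
  shifted up by one degree.
\end{proof}

\subsection{Finding extensions} \label{S:find}
Write $\ph f=(g_A,c_A)$ as in \eqref{maps}.  An \emph{extension} will now mean a
simplicial map $X \to E$ extending $\ph f$, that is, a pair $(g,c)$ where
$g:X \to P$ extends $g_A$ and $c \in \bC^0(X)$ satisfies
\begin{equation} \label{linear}
  \delta c=g^*\kappa, \qquad c|_A=c_A.
\end{equation}
Since $E$ is a Kan complex, $[X,E]^{\ph f}$ is the set of extensions modulo the
equivalence relation $\simeq$ of being joined by a simplicial homotopy
$X \times I \to E$ rel $A$.

There are finitely many possible $g$, and we list them.  For each one,
\eqref{linear} is a system of linear equations in $c$; we decide whether it is
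solvable, and pick a solution if it is.  This produces a finite list of
extensions $e_1,\ldots,e_r$, which is empty exactly when $[X,E]^{\ph f}$ is.  By
Lemma \ref{lem:replace}, we have decided whether $f$ extends when
$\cd(X,A) \leq d+1$.

\subsection{Computing the action} \label{S:action}
A cocycle $z \in \bZ^0(X,A)$ acts on extensions by $z \cdot (g,c)=(g,c+z)$, and
every extension has the form $z \cdot e_i$.  The action respects $\simeq$, since
we can add the pullback of $z$ to a homotopy.  Let
\[G=\bH^0(X,A)=\bigoplus_{n=2}^d H^n(X,A;L_n).\]

\begin{lem} \label{lem:action}
  Given extensions $e$ and $e'$, we can compute a finite set
  $\Gamma(e,e') \subseteq G$ such that $z \cdot e \simeq e'$ if and only if
  $[z] \in \Gamma(e,e')$.
\end{lem}
\begin{proof}
  Let $e=(g,c)$ and $e'=(g',c')$.  By \eqref{maps}, a homotopy from $z \cdot e$
  to $e'$ is a pair $(h,b)$.  Here $h:X \times I \to P$ is a homotopy rel $A$
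  from $g$ to $g'$, and $b \in \bC^0(X \times I)$ satisfies $\delta b=h^*\kappa$
  and has prescribed values on $W$: it is $c+z$ on $X \times 0$, it is $c'$ on
  $X \times 1$, and it is pulled back from $c_A$ on $A \times I$.  There are
  finitely many possible $h$, and we list them.

  Fix $h$.  Let $b_0$ be the cochain which has the values prescribed for $z=0$ on
  $W$ and is zero elsewhere.  Let $\bar z$ be $z$ on $X \times 0$ and zero
  elsewhere.  The cochains with the prescribed values are $b=b_0+\bar z+a$ with
  $a \in \bC^0(X \times I,W)$.  Both $h^*\kappa-\delta b_0$ and $\delta\bar z$
  are cocycles vanishing on $W$, so $\delta b=h^*\kappa$ can be solved if and
  only if
  \[[\delta\bar z]=[h^*\kappa-\delta b_0] \in \bH^1(X \times I,W).\]
  The map $[z] \mapsto [\delta\bar z]$ is the suspension isomorphism
  $G \to \bH^1(X \times I,W)$.  Hence this equation holds for exactly one class
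  $[z]=\gamma(h)$, which we can compute.  Take $\Gamma(e,e')$ to be the set of
  all the $\gamma(h)$.
\end{proof}

Since $e \simeq e$, we have $0 \in \Gamma(e,e)$.  Thus coboundaries act trivially
on homotopy classes, and $G$ acts on $[X,E]^{\ph f}$.  Every orbit contains some
$[e_i]$.  The classes $[e_i]$ and $[e_j]$ share an orbit if and only if
$\Gamma(e_i,e_j)$ is nonempty, and the stabilizer of $[e_i]$ is the finite group
$\Gamma(e_i,e_i)$.  After keeping just one $e_i$ from each orbit, we obtain for
$\cd(X,A) \leq d$
\begin{equation} \label{answer}
  [X,Y]^f \cong [X,E]^{\ph f} \cong \bigsqcup_i G/\Gamma(e_i,e_i).
\end{equation}
This proves part (2) of Theorem \ref{main}.  Lemma \ref{lem:action} also locates
any given extension in the right-hand side of \eqref{answer}.

\subsection{Infinite targets} \label{S:infinite}
It remains to prove the first assertion of Theorem \ref{main} when the fixed
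complex $Y$ is infinite.  Since $Y$ is simply connected and of finite type, it is
homotopy equivalent to a CW complex with finite skeleta
\cite[Prop.~4C.1]{Hatcher}.  So we may fix a finite simply connected complex $Y'$
and a $(d+1)$-connected simplicial map $j:Y' \to Y$.  Then $Y'$ satisfies
\eqref{isH}.

As $\cd(X,A) \leq d+1$, obstruction theory shows that $f$ extends over $X$ if and
only if it extends over $A \cup X^{(d+1)}$.  We may therefore replace $X$ and $A$
by their $(d+1)$-skeleta.  Now $f$ is homotopic to $jf'$ for some $f':A \to Y'$.
By simplicial approximation, a search through simplicial maps on subdivisions of
$A$ and $A \times I$ finds such an $f'$ and such a homotopy.  By Lemma
\ref{lem:replace} applied to $j$, the map $f$ extends if and only if $f'$ does,
and this is decided in \S\ref{S:find}.  The proof of Theorem \ref{main} is
complete. \qed

\begin{rmk} \label{NP}
  Fix a finite $Y$ and a $d$-model for it.  As above, we may assume that
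  $\dim X \leq d+1$.  A map $g:X \to P$ is then described by a bounded amount of
  data per simplex, and \eqref{linear} can be solved in polynomial time
  \cite{KB}.  So $g$ serves as a certificate, and the decision problem in Theorem
  \ref{main} lies in NP.
\end{rmk}

\subsection{Summary}
The whole algorithm for finite $Y$ runs as follows.
\begin{description}
\item[Input] An integer $d \geq 2$, a simply connected complex $Y$, a pair
  $(X,A)$ with $\cd(X,A) \leq d+1$, and a simplicial map $f:A \to Y$.
\item[Output] Whether \eqref{isH} holds; if it does, whether $f$ extends; and if
  also $\cd(X,A) \leq d$, the $G$-set \eqref{answer}.
\item[Main steps] \leavevmode
  \begin{enumerate}[A.]
  \item Test \eqref{isH} by Lemma \ref{lem:test}, and stop if it fails.
  \item Find a $d$-model by Proposition \ref{prop:model}.
  \item Solve \eqref{linear} for each $g:X \to P$ extending $g_A$.  The map $f$
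    extends if and only if one of these systems has a solution.
  \item If $\cd(X,A) \leq d$, compute $G$ and the sets $\Gamma(e_i,e_j)$, and
    return one $e_i$ from each orbit together with its stabilizer.
  \end{enumerate}
\end{description}

\end{document}
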